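\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{notation}{Notation}[section]

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title[Lipschitz regularity of the periodic dispersive Burgers flow]
{A short proof of the Lipschitz regularity of the flow map of periodic dispersive Burgers type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Said proved that, for $\alpha\in\,]1,2[$ and $s>\lceil\frac{\alpha}{\alpha-1}\rceil-\frac12$, the flow of $\partial_tu+u\partial_xu+|D|^{\alpha-1}\partial_xu=0$ is Lipschitz from balls of the zero mean Sobolev space $H^s_0(\T)$ to $C^0([0,T],H^{s-(2-\alpha)^+}_0(\T))$. We give an elementary and self-contained proof, which works for all $\alpha>1$ and $s>\frac32$. We join the transport coefficients of two solutions by a segment, differentiate the linear flow along this segment, and add one bilinear correction to the derivative. No gauge transform or symbolic calculus is needed.

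\smallskip
\noindent\textbf{Keywords.} Flow map, dispersive Burgers equation, fractional KdV equation, normal form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the dependence on the initial datum of real valued solutions of
\begin{equation}\label{eq:DB}
\partial_tu+u\partial_xu+Lu=0,\qquad L=|D|^{\alpha-1}\partial_x,\qquad x\in\T=\R/2\pi\Z .
\end{equation}
The usual energy method, which ignores $L$, gives a Lipschitz bound in $H^{s-1}$ for the difference of two $H^s$ solutions. For $1<\alpha<2$, Said showed in \cite{Said} that dispersion reduces this loss from one derivative to $2-\alpha$ derivatives when the data have zero mean. This matches the lower bound for the loss given in \cite{SaidGeo}. For the Benjamin--Ono equation, $\alpha=2$, Molinet \cite{Molinet} had shown that there is no loss for such data.

The proof in \cite{Said}, which is the only one we know of, extends Tao's gauge transform \cite{Tao}. The gauge is the flow of a hyperbolic paradifferential equation, and its symbol lies in an exotic class. It is handled through a Beals type characterization of paradifferential operators and a Baker--Campbell--Hausdorff expansion. The length of the expansion, and with it the required regularity, tends to infinity as $\alpha\to1$. The purpose of this paper is to prove the theorem using only Fourier series, the mean value theorem, and the inequalities of Young and Gronwall.

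\subsection{Results on the torus}
Let $H^r_0$ be the space of real valued elements of $H^r(\T)$ with zero mean, with the norm
\[
\norm{f}_r^2=\sum_{k\neq0}|k|^{2r}|\hat f(k)|^2,\qquad f=\sum_{k\ne0}\hat f(k)e^{ikx},
\]
and let $H^\infty_0=\bigcap_rH^r_0$. Throughout, $\delta=(2-\alpha)^+=\max(2-\alpha,0)$. The flow map is defined by the following classical result.

\begin{theorem}[\cite{Kato,ABFS}]\label{thm:CP}
Let $\alpha>1$, $s>\frac32$ and $R>0$. There is $T>0$ such that every $u_0\in H^s_0$ with $\norm{u_0}_s\le R$ is the initial value of a unique solution $u\in C^0([0,T],H^s_0)$ of \eqref{eq:DB}.
\end{theorem}

Said's theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.3]{Said}}]\label{thm:Said}
Let $\alpha\in\,]1,2[$ and $s>\lceil\frac{\alpha}{\alpha-1}\rceil-\frac12$. Given a ball of $H^s_0$, let $T$ be an existence time for this ball provided by the local Cauchy theory. Then the flow map of \eqref{eq:DB} is Lipschitz from the ball to $C^0([0,T],H^{s-\delta}_0)$.
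\end{theorem}

We prove it in a stronger form, where the regularity threshold does not depend on $\alpha$.

\begin{theorem}\label{thm:main}
Let $\alpha>1$, $s>\frac32$ and $T>0$.
\begin{enumerate}
\item[(i)] For every $\mu\in\,]\frac32,s]$ there is $C=C(\alpha,s,\mu)$ such that any two solutions $u,v\in C^0([0,T],H^s_0)$ of \eqref{eq:DB}, with data $u_0,v_0$, satisfy for $t\in[0,T]$
\begin{equation}\label{eq:main}
\norm{(u-v)(t)}_{s-\delta}\le e^{C\Lambda(t)}\Big(\norm{u_0-v_0}_{s-\delta}+C\norm{v_0}_s\norm{u_0-v_0}_{\mu-1}\Big),
\end{equation}
where $\Lambda(t)=\int_0^t(\norm{u}_\mu+\norm{v}_\mu)\,d\tau$.
\item[(ii)] Let $\mathcal B\subset H^s_0$ be closed, bounded and convex, and suppose that every datum in $\mathcal B$ has a solution in $C^0([0,T],H^s_0)$. Then the flow map
\[
\mathcal B\to C^0([0,T],H^{s-\delta}_0),\qquad u_0\mapsto u,
\]
is Lipschitz for the $H^{s-\delta}$ distance on $\mathcal B$, hence also for the $H^s$ distance.
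\end{enumerate}
\end{theorem}

Let us compare this statement with \cite{Said}.
\begin{enumerate}
\item Part (ii) applies to every existence time of a closed ball, so it contains Theorem \ref{thm:Said}. (The condition relating $T$ to the radius in \cite{Said} is a strict inequality, so the ball there may be taken closed.)

\item The statement in \cite{Said} includes an a priori bound in terms of $\norm{v_0}_s$ and
\[
M=\norm{(u,v)}_{L^\infty([0,t],W^{m,\infty})},\qquad m=\Big\lceil\frac{\alpha}{\alpha-1}\Big\rceil-1 .
\]
Under the hypotheses of Theorem \ref{thm:Said} we have $m\ge2$ and $s>\frac52$. The choice $\mu=2$ in \eqref{eq:main} then gives a bound in terms of the same two quantities:
\begin{equation}\label{eq:mainM}
\norm{(u-v)(t)}_{s-\delta}\le\big(1+C\norm{v_0}_s\big)e^{CtM}\norm{u_0-v_0}_{s-\delta}.
\end{equation}
The constant displayed in \cite{Said} is $\exp(Cte^{CtM}\norm{v_0}_s)$. It lacks a prefactor, such as the one produced in that proof by inverting the gauge, and we check in Section \ref{sec:constant} that the inequality is false without one. Estimate \eqref{eq:mainM} is a corrected version, with one exponential instead of two.

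\item The second part of \cite{Said} contains a separate result on a renormalized flow of the gravity-capillary system. We do not treat that system here.
\end{enumerate}

\subsection{Strategy of the proof}
We write $u\partial_xu=Q(u)u$, where $Q(a)f$ is the part of $\partial_x(af)$ in which $f$ has the higher frequency. If $S_a(t)$ is the flow of the linear equation $(\partial_t+L+Q(a))f=0$, then $w=u-v$ is given by
\begin{equation}\label{eq:split}
w(t)=S_u(t)(u_0-v_0)+\big(S_u(t)-S_v(t)\big)v_0 .
\end{equation}
The first term loses no derivative. It remains to see that $S_u-S_v$ is an operator of order $\delta$ and of size $O(w)$.

The equation for $w$ has the source term $-Q(w)v$, of order one in $v$. A normal form $w+B(w)v$, with $B(w)$ of order $\delta$, removes it. However, $w$ is transported by $u$ while $v$ is transported by itself, and this mismatch creates the worse term $B(w)Q(w)v$, of order $1+\delta$.

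The point of our proof is that this term is quadratic in $w$, so it is absent when the coefficient varies infinitesimally. We therefore set $f_\theta=S_{v+\theta w}(t)v_0$ and apply the normal form to $\partial_\theta f_\theta$. Now $f_\theta$ and $\partial_\theta f_\theta$ are transported by the same coefficient. Products of $Q$ and $B$ then occur only as a commutator, which has order $\delta$, and a single step is enough for every $\alpha>1$.

The ingredients are classical. The comparison of linear flows in \eqref{eq:split} is Kato's approach to quasi-linear equations \cite{Kato}, and $Q$ is Bony's paraproduct \cite{Bony} with a sharp cutoff. Estimating differences by differentiating along a family is standard, see \cite{ITprimer}, and see \cite{ShaoYang} for derivatives of a paradifferential flow with respect to its coefficients. The operator $B$ is a normal form in the sense of Shatah \cite{Shatah}, as used by Babin, Ilyin and Titi \cite{BIT} to obtain Lipschitz dependence for the periodic KdV equation. Its principal symbol is, up to sign, that of the generator of Said's gauge. Paradifferential normal forms are combined with gauge transforms by Ifrim and Tataru \cite{ITBO} and by Ai and Liu \cite{AiLiu}. For $1<\alpha<2$, J\"ockel \cite{Jockel} and Molinet, Pilod and Vento \cite{MPV} use the same resonance function and related cancellations to estimate differences of rough solutions in negative Sobolev norms. Our contribution is to apply the normal form to the derivative of the linear flow with respect to its coefficient, which makes the gauge unnecessary.

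\section{Study of the flow map}

\begin{notation}
All functions are real valued with zero mean, and all sums run over nonzero integers. Constants, including those implicit in $\lesssim$, depend only on $\alpha$ and the Sobolev indices. We put $|f|_\rho=\sum_k|k|^\rho|\hat f(k)|$. Since $\mu>\frac32$, the Cauchy--Schwarz inequality gives
\[
|f|_{-1}\le|f|_0\lesssim\norm{f}_{\mu-1},\qquad |f|_0\le|f|_1\lesssim\norm{f}_\mu .
\]
If $p(j,k)$ vanishes for $|j|>|k|$ and $|p(j,k)|\lesssim|j|^\rho|k|^d$, then $|j+k|\le2|k|$ on its support, and Young's inequality $\ell^1*\ell^2\subset\ell^2$ gives
\begin{equation}\label{eq:Young}
\Big\Vert\sum_{j,k}p(j,k)\hat a(j)\hat f(k)e^{i(j+k)x}\Big\Vert_r\lesssim|a|_\rho\norm{f}_{r+d},\qquad r\ge0.
\end{equation}
\end{notation}

\subsection{Proof of Theorem \ref{thm:main}, the a priori estimate}
The proof uses two propositions. They are stated below and proved in Section \ref{sec:NF} and Appendix \ref{sec:linear}.

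\subsubsection{Reduction to a linear equation}
Define
\begin{gather*}
Q(a)f=i\sum_{j,k}q(j,k)\hat a(j)\hat f(k)e^{i(j+k)x},\\
q(j,k)=\begin{cases}j+k&\text{if }0<|j|<|k|,\\ \frac12(j+k)&\text{if }|j|=|k|,\\ 0&\text{otherwise.}\end{cases}
\end{gather*}
The function $Q(a)f$ is real with zero mean, and by \eqref{eq:Young}
\begin{equation}\label{eq:Q}
\norm{Q(a)f}_r\lesssim|a|_0\norm{f}_{r+1},\qquad r\geq0 .
\end{equation}
As $q(j,k)+q(k,j)=j+k$ for $j,k\ne0$, we have $Q(u)u=u\partial_xu$ exactly. Thus \eqref{eq:DB} reads $P_uu=0$, where
\[
P_a=\partial_t+L+Q(a).
\]
This operator satisfies the usual hyperbolic estimates.

\begin{proposition}\label{prop:linear}
Let $a\in C^0([0,T],H^\mu_0)$ and $r\ge0$.
\begin{enumerate}
\item If $f\in C^0([0,T],H^{r+1}_0)$ and $P_af\in C^0([0,T],H^r_0)$, then
\begin{gather}
\frac{d}{dt}\norm{f}_r^2\le C|a|_1\norm{f}_r^2+2\norm{P_af}_r\norm{f}_r,\label{eq:energy-diff}\\
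\norm{f(t)}_r\le e^{C\int_0^t|a|_1d\tau}\Big(\norm{f(0)}_r+\int_0^t\norm{P_af}_r\,d\tau\Big).\label{eq:energy}
\end{gather}
\item For $\varphi\in H^\infty_0$, the problem $P_af=0$, $f(0)=\varphi$ has a unique solution $f(t)=S_a(t)\varphi$ in $C^0([0,T],H_0^\infty)$. The operator $S_a(t)$ extends to $H^r_0$ with norm at most $e^{C\int_0^t|a|_1d\tau}$. Every solution $f\in C^0([0,T],H^1_0)$ of $P_af=0$ equals $S_a(t)f(0)$.
\end{enumerate}
\end{proposition}

Let $u,v$ be as in Theorem \ref{thm:main}, and put $w=u-v$, $w_0=u_0-v_0$. Then $u(t)=S_u(t)u_0$ and $v(t)=S_v(t)v_0$, which justifies \eqref{eq:split}. Moreover $P_uw=-Q(w)v$, and $\norm{Q(w)v}_{\mu-1}\lesssim\norm{v}_\mu\norm{w}_{\mu-1}$ by \eqref{eq:Q}. So \eqref{eq:energy-diff} and Gronwall's lemma give the classical bound
\begin{equation}\label{eq:low}
|w(t)|_0\lesssim\norm{w(t)}_{\mu-1}\le e^{C\Lambda(t)}\norm{w_0}_{\mu-1}.
\end{equation}

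The first term of \eqref{eq:split} is bounded in $H^{s-\delta}$ by $e^{C\Lambda(t)}\norm{w_0}_{s-\delta}$. Hence \eqref{eq:main} follows from
\begin{equation}\label{eq:key}
\norm{(S_u(t)-S_v(t))\varphi}_{s-\delta}\lesssim e^{C\Lambda(t)}\norm{w_0}_{\mu-1}\norm{\varphi}_s,\qquad\varphi\in H^s_0 .
\end{equation}
By density it is enough to prove \eqref{eq:key} for $\varphi\in H^\infty_0$.

\subsubsection{Variation of the coefficient}
For $\theta\in[0,1]$ put
\[
a_\theta=v+\theta w,\qquad f_\theta(t)=S_{a_\theta}(t)\varphi .
\]
Since $|a_\theta|_1\lesssim\Lambda'$, we have for every $r\ge0$, uniformly in $\theta$,
\begin{equation}\label{eq:f}
\norm{f_\theta(t)}_r\le e^{C\Lambda(t)}\norm{\varphi}_r .
\end{equation}
The map $\theta\mapsto f_\theta$ is differentiable with values in every $C^0([0,T],H^r_0)$, and $g_\theta=\partial_\theta f_\theta$ solves
\begin{equation}\label{eq:g}
P_{a_\theta}g_\theta=-Q(w)f_\theta,\qquad g_\theta(0)=0 .
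\end{equation}
Indeed, the quotient $(f_{\theta'}-f_\theta)/(\theta'-\theta)$ solves \eqref{eq:g} with $f_{\theta'}$ on the right hand side. By \eqref{eq:Q}, \eqref{eq:energy} and \eqref{eq:f} it is bounded in all these spaces, so $f_{\theta'}\to f_\theta$ in all of them as $\theta'\to\theta$. Then \eqref{eq:energy}, applied to the difference of two quotients, shows that the quotients converge.

\subsubsection{Normal form and energy estimate}
The symbol of $L$ is $i\omega(k)$, with $\omega(k)=k|k|^{\alpha-1}$. Define
\begin{gather*}
B(w)f=\sum_{j,k}b(j,k)\hat w(j)\hat f(k)e^{i(j+k)x},\\
b(j,k)=\frac{q(j,k)}{\Omega(j,k)},\qquad\Omega(j,k)=\omega(j+k)-\omega(j)-\omega(k),
\end{gather*}
with $b=0$ wherever $q=0$.

\begin{proposition}\label{prop:NF}
The function $\Omega$ does not vanish where $q\neq0$. For $r\ge0$ and all $a,w,f$ for which the right hand sides are finite, with $f\in H^\infty_0$,
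\begin{align}
\norm{B(w)f}_r&\lesssim|w|_{-1}\norm{f}_{r+\delta},\label{eq:B}\\
\norm{[Q(a),B(w)]f}_r&\lesssim|a|_1|w|_0\norm{f}_{r+\delta}.\label{eq:comm}
\end{align}
\end{proposition}

Since $b$ is real and even, $B(w)f$ is real. The relation $\Omega b=q$ means that
\[
LB(w)f=B(Lw)f+B(w)Lf+Q(w)f,
\]
and therefore
\[
P_a\big(B(w)f\big)=B(w)P_af+Q(w)f+B(\partial_tw+Lw)f+[Q(a),B(w)]f .
\]
We take $a=a_\theta$, $f=f_\theta$ and add \eqref{eq:g}. The first term on the right vanishes and the second cancels. Thus $h_\theta=g_\theta+B(w)f_\theta$, which belongs to $C^0([0,T],H^\infty_0)$, solves
\begin{equation}\label{eq:h}
P_{a_\theta}h_\theta=B(\partial_tw+Lw)f_\theta+[Q(a_\theta),B(w)]f_\theta,\qquad h_\theta(0)=B(w_0)\varphi .
\end{equation}
By \eqref{eq:DB}, $\partial_tw+Lw=-\frac12\partial_x((u+v)w)$, so that
\[
|\partial_tw+Lw|_{-1}\le|u+v|_0|w|_0\lesssim\Lambda'|w|_0 .
\]
Proposition \ref{prop:NF}, \eqref{eq:low} and \eqref{eq:f} now give, at each time,
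\begin{align*}
\norm{B(w)f_\theta}_{s-\delta}&\lesssim e^{C\Lambda}\norm{w_0}_{\mu-1}\norm{\varphi}_s,\\
\norm{P_{a_\theta}h_\theta}_{s-\delta}&\lesssim\Lambda'e^{C\Lambda}\norm{w_0}_{\mu-1}\norm{\varphi}_s .
\end{align*}
We apply \eqref{eq:energy} to $h_\theta$ with $r=s-\delta$ and subtract $B(w)f_\theta$. With a larger $C$, this yields
\[
\norm{\partial_\theta f_\theta(t)}_{s-\delta}\lesssim e^{C\Lambda(t)}\norm{w_0}_{\mu-1}\norm{\varphi}_s,\qquad\theta\in[0,1].
\]
Since $f_1(t)-f_0(t)=(S_u(t)-S_v(t))\varphi$, the mean value inequality gives \eqref{eq:key}. This proves part (i). \qed

\subsection{Proof of Theorem \ref{thm:main}, the Lipschitz property}
Fix $\mu\in\,]\frac32,s[$. Since $\mu-1\le s-\delta$, part (ii) follows from \eqref{eq:main} once the solutions with data in $\mathcal B$ are known to be uniformly bounded in $C^0([0,T],H^\mu_0)$. For small $T$ this is part of the local theory. The following argument covers every existence time.

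Fix $v_0\in\mathcal B$ and let $u_0\in\mathcal B$. As long as $\norm{w}_\mu\le1$ on $[0,t[$, the quantity $\Lambda(t)$ is bounded in terms of $v$ and $T$. Then Proposition \ref{prop:linear} and \eqref{eq:low} give $\norm{w(t)}_s\le K$ and $\norm{w(t)}_{\mu-1}\le K\norm{w_0}_{\mu-1}$, with $K$ independent of $u_0$ and $t$. By interpolation,
\[
\norm{w(t)}_\mu\le K\norm{w_0}_{\mu-1}^{\gamma},\qquad\gamma=\frac{s-\mu}{s-\mu+1}>0 .
\]
If the right hand side is at most $\frac12$, continuity in time shows that $\norm{w}_\mu\le\frac12$ on all of $[0,T]$. So the required bound holds on an $H^{\mu-1}$ neighbourhood of $v_0$ in $\mathcal B$. Finally $\mathcal B$ is weakly compact in $H^s_0$, hence compact in $H^{\mu-1}_0$, and finitely many such neighbourhoods cover it. \qed

\subsection{The form of the Lipschitz constant}\label{sec:constant}
This subsection is not part of the proof. It justifies the comment after \eqref{eq:mainM}. Let $1<\alpha<2$ and $\sigma=s-\delta$. The data below are trigonometric polynomials, so by Theorem \ref{thm:CP} the solutions are as regular as we need for a short time.

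For $v_0=0$, the constant $\exp(Cte^{CtM}\norm{v_0}_s)$ equals $1$ whatever $C$ is. But for $u_0=\cos x+\sin2x$,
\[
\frac{d}{dt}\norm{u}_\sigma^2\Big|_{t=0}=-\langle\partial_x(u_0^2),u_0\rangle_\sigma=\frac{4^\sigma-1}{2}>0 .
\]
More generally, no Lipschitz constant of the form $1+O(t)$ holds uniformly on a ball centred at $0$, however small. For $\epsilon>0$ and $N\ge3$ take
\[
v_0=\epsilon N^{-s}\cos Nx,\qquad w_0=\frac{\epsilon}{N}\big(\cos x+(N+1)^{-\sigma}\sin(N+1)x\big),
\]
and $u_0=v_0+w_0$. These data are $O(\epsilon)$ in $H^s$. The function $w_0^2$ has no frequency $1$ or $N+1$, so
\begin{align*}
\frac{d}{dt}\log\norm{w}_\sigma\Big|_{t=0}
&=-\frac{\langle\partial_x(v_0w_0),w_0\rangle_\sigma}{\norm{w_0}_\sigma^2}\\
&=\frac{\epsilon}{4N^s}\big((N+1)^{\sigma+1}-(N+1)^{-\sigma}\big)\sim\frac\epsilon4N^{\alpha-1},
\end{align*}
which is unbounded as $N\to\infty$. Replacing the weight $|k|$ by $(1+k^2)^{1/2}$ in the norms affects neither conclusion.

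\section{The normal form: continuity and commutator estimates}\label{sec:NF}

\begin{proof}[Proof of Proposition \ref{prop:NF}]
Suppose that $q(j,k)\ne0$, so that $0<|j|\le|k|$ and $j+k\neq0$. In increasing order, the numbers $|j|,|k|,|j+k|$ are of the form $X\le Y<X+Y$, with $X=\min(|j|,|j+k|)$ and $Y\ge|k|/2$. Since $\omega$ is odd, and convex on $\R_+$,
\[
|\Omega(j,k)|=(X+Y)^\alpha-Y^\alpha-X^\alpha\ge\alpha XY^{\alpha-1}-X^\alpha\ge(\alpha-1)XY^{\alpha-1}.
\]
Hence
\begin{equation}\label{eq:res}
|\Omega(j,k)|\gtrsim\min(|j|,|j+k|)\,|k|^{\alpha-1}.
\end{equation}
As $|j||j+k|\le2|k|\min(|j|,|j+k|)$, we deduce that
\begin{equation}\label{eq:b}
|b(j,k)|\lesssim|j|^{-1}|k|^{2-\alpha}\le|j|^{-1}|k|^\delta ,
\end{equation}
and \eqref{eq:B} follows from \eqref{eq:Young}.

For the commutator, we have
\begin{gather*}
[Q(a),B(w)]f=i\sum_{l,j,k}c(l,j,k)\,\hat a(l)\hat w(j)\hat f(k)e^{i(l+j+k)x},\\
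c(l,j,k)=q(l,k+j)\,b(j,k)-b(j,k+l)\,q(l,k).
\end{gather*}
Both products vanish unless $|l+j+k|\le4|k|$. By Young's inequality $\ell^1*\ell^1*\ell^2\subset\ell^2$, estimate \eqref{eq:comm} therefore follows from
\begin{equation}\label{eq:c}
|c(l,j,k)|\lesssim|l|\,|k|^\delta .
\end{equation}

\emph{Case $|k|\le4(|j|+|l|)$.} Then $|k|\le8|j||l|$, because $j$ and $l$ are nonzero integers. We use \eqref{eq:b}, noting that $|k+l|\le2|k|$ when $q(l,k)\ne0$. Each of the two products is $\lesssim|j|^{-1}|k|^{1+\delta}\le8|l||k|^\delta$.

\emph{Case $|k|>4(|j|+|l|)$.} Then every value of $q$ involved is the sum of its two arguments. With $\Omega_0=\Omega(j,k)$ and $\Omega_1=\Omega(j,k+l)$, we get
\[
\frac{c(l,j,k)}{k+j+l}=\frac{k+j}{\Omega_0}-\frac{k+l}{\Omega_1}
=\frac{j-l}{\Omega_0}+(k+l)\frac{\Omega_1-\Omega_0}{\Omega_0\Omega_1}.
\]
By \eqref{eq:res}, $|\Omega_0|$ and $|\Omega_1|$ are $\gtrsim|j||k|^{\alpha-1}$, while
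\[
|\Omega_1-\Omega_0|=\Big|\int_0^j\!\int_0^l\omega''(k+\xi+\eta)\,d\eta\,d\xi\Big|\lesssim|j||l||k|^{\alpha-2}.
\]
Consequently
\[
|c(l,j,k)|\lesssim\frac{|j|+|l|}{|j|}\,|k|^{2-\alpha}\le2|l||k|^\delta ,
\]
which proves \eqref{eq:c}.
\end{proof}

\appendix
\section{The linear equation}\label{sec:linear}

The argument is the standard one for symmetric hyperbolic equations. We include it because $Q$ is defined with a sharp cutoff.

\begin{proof}[Proof of Proposition \ref{prop:linear}]
We first show that, for $f\in H^{r+1}_0$,
\begin{equation}\label{eq:sym}
|\langle Q(a)f,f\rangle_r|\lesssim|a|_1\norm{f}_r^2 .
\end{equation}
We add the scalar product to its complex conjugate and use that $a$ is real. With $j=n-k$, this gives
\[
2\langle Q(a)f,f\rangle_r=i\sum_{n\neq k}\big(|n|^{2r}q(j,k)-|k|^{2r}q(-j,n)\big)\hat a(j)\hat f(k)\overline{\hat f(n)} .
\]
By Young's inequality it suffices to bound the bracket by $C|j||k|^r|n|^r$.

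If $|j|<\min(|k|,|n|)$, then $\frac12<n/k<2$ and the bracket equals $n|n|^{2r}-k|k|^{2r}$. The bound follows from the mean value theorem.

If $|j|\ge\min(|k|,|n|)$, we bound the two terms separately. When $q(j,k)\ne0$ we have $|n|\le2|k|$, hence $|n|\le2\min(|k|,|n|)\le2|j|$, and so
\[
|n|^{2r}|q(j,k)|\le|n|^{2r+1}\le2^{r+1}|j||k|^r|n|^r .
\]
The other term is symmetric. This proves \eqref{eq:sym}.

(1) The group $e^{tL}$ is isometric on $H^r_0$, and $\partial_t(e^{tL}f)=e^{tL}(P_af-Q(a)f)$ is continuous in $H^r_0$ by \eqref{eq:Q}. Hence
\[
\frac{d}{dt}\norm{f}_r^2=2\langle P_af-Q(a)f,f\rangle_r .
\]
Now \eqref{eq:sym} gives \eqref{eq:energy-diff}, and Gronwall's lemma gives \eqref{eq:energy}.

(2) Let $\Pi_N$ be the projection onto the frequencies $0<|k|\le N$, which is orthogonal in every $H^r_0$. In its range, solve the linear ordinary differential equation
\[
(\partial_t+L+\Pi_NQ(a))f_N=0,\qquad f_N(0)=\Pi_N\varphi .
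\]
By \eqref{eq:sym}, the sequence $f_N$ is bounded in $C^0([0,T],H^r_0)$ for every $r\geq0$. By the equation and \eqref{eq:Q}, so is $\partial_tf_N$. By Ascoli's theorem, a subsequence converges in all these spaces to a solution. Uniqueness, the bound on $S_a(t)$, and thus its extension by density, follow from \eqref{eq:energy}. Finally, if $f\in C^0([0,T],H^1_0)$ solves $P_af=0$, apply \eqref{eq:energy} with $r=0$ to $f-S_a(t)\varphi$ and let $\varphi\to f(0)$ in $L^2$.
\end{proof}

\end{document}
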